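\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Multivariate Alexander quandles and link module sequences: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Traldi proved that each of these link invariants determines the next: the fundamental quandle, the fundamental multivariate Alexander quandle, the link module sequence (up to indexing of components), and the total multivariate Alexander quandle. We give a short, self-contained proof, which obtains the first two implications together and requires no new presentation of the Alexander module.
\end{abstract}

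\section{Introduction}

Let $L=K_1\cup\dots\cup K_\mu$ be a tame, oriented link in $\mathbb S^3$, given by a diagram $D$. We write $A(D)$ for the set of arcs of $D$, and $\kappa(a)$ for the index of the component to which the arc $a$ belongs. At a crossing, $a_1$ always denotes the overpassing arc, $a_2$ the underpassing arc on its right, and $a_3$ the underpassing arc on its left. These arcs need not be distinct, and $\kappa(a_2)=\kappa(a_3)$.

Our aim is to simplify the proof of the main theorem of Traldi \cite{T1}, which compares three quandles and an exact sequence associated with $L$. We begin with their definitions. Quandles are due to Joyce \cite{J} and Matveev \cite{M}.

\begin{definition}
A \emph{quandle} is a set with binary operations $\triangleright$ and $\triangleright^{-1}$ obeying the identities
\begin{align*}
&\mathrm{(Q1)}\quad x\triangleright x=x,\\
&\mathrm{(Q2)}\quad (x\triangleright y)\triangleright^{-1}y=x=(x\triangleright^{-1}y)\triangleright y,\\
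&\mathrm{(Q3)}\quad (x\triangleright y)\triangleright z=(x\triangleright z)\triangleright(y\triangleright z).
\end{align*}
\end{definition}

A \emph{subquandle} is a subset closed under both operations. A \emph{homomorphism} is a map of quandles that preserves $\triangleright$; by (Q2) it preserves $\triangleright^{-1}$ as well. The set on which two homomorphisms agree is a subquandle, so homomorphisms that agree on a generating set are equal.

The \emph{fundamental quandle} $Q(L)$ is presented by the generating set $A(D)$ and one relation for each crossing,
\begin{equation}\label{qrel}
a_3=a_2\triangleright a_1.
\end{equation}

\begin{definition}
Let $\Lambda_\mu=\mathbb Z[t_1^{\pm1},\dots,t_\mu^{\pm1}]$. The \emph{Alexander module} $M_A(L)$ is the $\Lambda_\mu$-module presented by generators $\gamma_D(a)$, $a\in A(D)$, and one relation for each crossing,
\begin{equation}\label{mrel}
\gamma_D(a_3)=t_{\kappa(a_1)}\gamma_D(a_2)+(1-t_{\kappa(a_2)})\gamma_D(a_1).
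\end{equation}
\end{definition}

Since $t_j-1=t_i(t_j-1)+(1-t_j)(t_i-1)$, there is a linear map $\phi_L:M_A(L)\to\Lambda_\mu$ with $\phi_L\gamma_D(a)=t_{\kappa(a)}-1$. Its image is the ideal $I_\mu=(t_1-1,\dots,t_\mu-1)$, and
\[
0\to\ker\phi_L\to M_A(L)\xrightarrow{\phi_L}I_\mu\to0
\]
is Crowell's \emph{link module sequence}.

\begin{definition}[\cite{C1}]
An \emph{equivalence} between the link module sequences of $\mu$-component links $L$ and $L'$ is an isomorphism of $\Lambda_\mu$-modules $F:M_A(L)\to M_A(L')$ satisfying $\phi_{L'}F=\phi_L$.
\end{definition}

The other two quandles come from a construction of \cite{T1}. Given a commutative ring $R$ with unity and an $R$-linear map $\phi:M\to R$, put
\begin{equation}\label{op}
x\triangleright y=(\phi(y)+1)x-\phi(x)y\qquad(x,y\in M),
\end{equation}
and let $U(\phi)$ be the set of $x\in M$ for which $\phi(x)+1$ is a unit.

\begin{proposition}[\cite{T1}]\label{basic}
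The operation \eqref{op} has these properties.
\begin{enumerate}[(a)]
\item $\phi(x\triangleright y)=\phi(x)$.
\item If $F:M\to N$ and $\psi:N\to R$ are linear and $\psi F=\phi$, then $F$ preserves $\triangleright$ and maps $U(\phi)$ into $U(\psi)$.
\item $U(\phi)$ is a quandle, with $x\triangleright^{-1}y=(\phi(y)+1)^{-1}(x+\phi(x)y)$.
\end{enumerate}
\end{proposition}

\begin{definition}[\cite{T1}]
The \emph{total multivariate Alexander quandle} of $L$ is $U(L)=U(\phi_L)$. Its subquandle generated by the elements $\gamma_D(a)$ is the \emph{fundamental multivariate Alexander quandle}, $Q_A(L)$.
\end{definition}

Two consequences of the definitions will be needed.

\begin{remark}\label{same}
Let $\psi:N\to\Lambda_\mu$ be a $\Lambda_\mu$-linear map, and suppose each arc $a$ is assigned an element $x_a\in N$ with $\psi(x_a)=t_{\kappa(a)}-1$. Then \eqref{op} gives
\[
x_{a_2}\triangleright x_{a_1}=t_{\kappa(a_1)}x_{a_2}+(1-t_{\kappa(a_2)})x_{a_1}.
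\]
So the $x_a$ satisfy the quandle relations \eqref{qrel} if and only if they satisfy the module relations \eqref{mrel}. In particular the $\gamma_D(a)$ satisfy \eqref{qrel}, and $a\mapsto\gamma_D(a)$ defines a homomorphism of $Q(L)$ onto $Q_A(L)$.
\end{remark}

\begin{remark}\label{index}
Re-indexing the components of $L$ only renames the variables. Explicitly, let $\theta$ be the automorphism of $\Lambda_\mu$ that does the renaming. The new Alexander module is the old abelian group, with the same elements $\gamma_D(a)$ and with $\theta(\lambda)$ acting as $\lambda$ did, and $\phi_L$ is replaced by $\theta\phi_L$. The operation \eqref{op} is therefore unchanged, and so are $U(L)$ and $Q_A(L)$.
\end{remark}

\begin{theorem}[{\cite[Theorem 11]{T1}}]\label{main}
For links $L=K_1\cup\dots\cup K_\mu$ and $L'=K'_1\cup\dots\cup K'_{\mu'}$, each of the following statements implies the next.
\begin{enumerate}
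\item $Q(L)\cong Q(L')$.
\item $Q_A(L)\cong Q_A(L')$.
\item $\mu=\mu'$, and for some indexing of the components the two link module sequences are equivalent.
\item $U(L)\cong U(L')$.
\end{enumerate}
\end{theorem}

We do not discuss the converses; counterexamples are given in \cite{T1,T3}.

The original proof rests on a presentation of $M_A(L)$ with one generator for every element of $Q(L)$. To obtain it, quandle elements are represented by words, the words are lifted to a free module, the lifts are controlled by induction on length, and the kernel of a surjection $\Lambda_\mu^{Q(L)}\to M_A(L)$ is identified. The construction is then adapted to $Q_A(L)$, and the two presentations are used to prove $1\implies2$ and $2\implies3$ separately \cite[Secs.\ 4 and 5]{T1}. The later papers \cite{T3,T4} refer back to this argument, and we know of no other proof of the whole theorem.

The proof below omits all of these steps. By Remark \ref{same}, a quandle isomorphism sends the arcs to a solution of \eqref{mrel}, and so defines a linear map $F$. The point is to check the identity $\phi_{L'}F=\phi_L$ immediately, rather than at the end of the argument. It makes $F$ a quandle homomorphism, so the values of $F$ on the whole quandle are known without calculation. The inverse isomorphism then supplies the inverse of $F$.

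Several ingredients are borrowed. The description of orbits in Lemma \ref{orbits} and the implication $3\implies4$ are proved essentially as in \cite{T1}. The correspondence between solutions of \eqref{mrel} and linear maps is Traldi's description of multivariate Alexander colorings \cite{Tcol}, which extends a result of Inoue \cite{I}. Describing Alexander modules by universal properties is also an established idea: see Crowell \cite{C2} for groups and Szymik \cite{S} for quandles. Szymik uses it to reprove the result of Joyce and Matveev that the fundamental quandle of a knot determines its Alexander module, by applying a left adjoint to the presentation \eqref{qrel}. Our Lemma \ref{extend} is a multivariate universal property of this kind. It needs only that the relations \eqref{qrel} hold, and not that they are defining relations, so it applies to $Q_A(L)$ as directly as to $Q(L)$.

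Sec.\ \ref{secbasic} contains a proof of Proposition \ref{basic}, so that nothing is assumed from \cite{T1}. The two lemmas appear in Sec.\ \ref{seclem}, and Theorem \ref{main} is deduced in Sec.\ \ref{secproof}. Sec.\ \ref{secend} notes two by-products.

\section{Proposition \ref{basic}}\label{secbasic}

Applying $\phi$ to \eqref{op} gives (a). Applying $F$ to \eqref{op}, and noting that $\psi F(x)+1=\phi(x)+1$, gives (b).

In (c), axiom (Q1) is immediate. The map $x\mapsto x\triangleright z$ is linear, and it preserves $\phi$ by (a). By (b) it preserves $\triangleright$, and this is (Q3). Finally, suppose $u=\phi(y)+1$ is a unit. Then $\phi(x\triangleright^{-1}y)=u^{-1}\phi(x)u=\phi(x)$, so $U(\phi)$ is closed under both operations. On a fiber $\phi^{-1}(r)$, the two operations with $y$ are the self-maps
\[
x\mapsto ux-ry\qquad\text{and}\qquad x\mapsto u^{-1}(x+ry).
\]
These are mutually inverse, and this is (Q2). \qed

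\section{Linear maps from quandle maps}\label{seclem}

Let $Q$ be either $Q(L)$ or $Q_A(L)$. Let $\sigma:Q\to Q_A(L)$ be the surjection of Remark \ref{same} in the first case, and the identity in the second. In both cases $Q$ has generators $q_a$, $a\in A(D)$, which satisfy the relations \eqref{qrel} and have $\sigma(q_a)=\gamma_D(a)$.

The \emph{orbits} of a quandle are the classes of the smallest equivalence relation under which $x\triangleright y$ and $x\triangleright^{-1}y$ are always equivalent to $x$.

\begin{lemma}\label{orbits}
$Q$ has exactly $\mu$ orbits $Q_1,\dots,Q_\mu$, and $\phi_L\sigma$ has the constant value $t_i-1$ on $Q_i$.
\end{lemma}

\begin{proof}
Consecutive arcs of a component are the underpassing arcs of a crossing, so by \eqref{qrel} all the $q_a$ with $\kappa(a)=i$ lie in one orbit $Q_i$. The union of the $Q_i$ is a subquandle containing the generators, so it is $Q$. By Proposition \ref{basic}(a) and (Q2), $\phi_L\sigma$ is constant on $Q_i$. Its value there is $t_i-1$, so the $Q_i$ are distinct.
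\end{proof}

\begin{lemma}\label{extend}
Let $\psi:N\to\Lambda_\mu$ be a $\Lambda_\mu$-linear map, and let $g:Q\to U(\psi)$ be a quandle homomorphism with $\psi g=\phi_L\sigma$. Then there is a $\Lambda_\mu$-linear map $F:M_A(L)\to N$ with
\[
\psi F=\phi_L\qquad\text{and}\qquad F\sigma=g.
\]
\end{lemma}

\begin{proof}
The elements $g(q_a)$ satisfy \eqref{qrel} and have $\psi g(q_a)=t_{\kappa(a)}-1$. By Remark \ref{same} they satisfy \eqref{mrel}, so there is a linear map $F$ with $F\gamma_D(a)=g(q_a)$. The linear maps $\psi F$ and $\phi_L$ agree on the module generators $\gamma_D(a)$, so they are equal. Hence $F$ preserves $\triangleright$ and maps $U(L)$ into $U(\psi)$, by Proposition \ref{basic}(b). Now $F\sigma$ and $g$ are quandle homomorphisms that agree on the quandle generators $q_a$, so they are equal too.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secproof}

$(1\implies2$ and $2\implies3)$: Let $f:Q\to Q'$ be an isomorphism, where $(Q,Q')$ is either $(Q(L),Q(L'))$ or $(Q_A(L),Q_A(L'))$. Let $\sigma$ and $\sigma'$ be the corresponding maps of Sec.\ \ref{seclem}. We show that statements 2 and 3 both hold.

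An isomorphism induces a bijection of orbits. By Lemma \ref{orbits}, then, $\mu=\mu'$ and we can re-index $L$ so that $f(Q_i)=Q'_i$ for every $i$. This does not alter the quandles (Remark \ref{index}), and it gives
\[
\phi_{L'}\sigma'f=\phi_L\sigma,\qquad\text{or equivalently}\qquad\phi_L\sigma f^{-1}=\phi_{L'}\sigma'.
\]
Lemma \ref{extend} therefore applies to $\sigma'f:Q\to U(L')$ and to $\sigma f^{-1}:Q'\to U(L)$. It yields linear maps $F:M_A(L)\to M_A(L')$ and $F':M_A(L')\to M_A(L)$ with
\[
\phi_{L'}F=\phi_L,\qquad F\sigma=\sigma'f,\qquad F'\sigma'=\sigma f^{-1}.
\]
Thus $F'F\sigma=\sigma$ and $FF'\sigma'=\sigma'$. The images of $\sigma$ and $\sigma'$ span the two Alexander modules, so $F'=F^{-1}$. Hence $F$ is an equivalence, and statement 3 holds. Moreover,
\[
F(Q_A(L))=F\sigma(Q)=\sigma'f(Q)=Q_A(L').
\]
As $F$ is injective and preserves $\triangleright$, statement 2 holds.

$(3\implies4)$: By Remark \ref{index}, the choice of indexing does not affect $U(L)$ or $U(L')$. By Proposition \ref{basic}(b), an equivalence and its inverse restrict to mutually inverse homomorphisms between these quandles. \qed

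\section{Conclusion}\label{secend}

Two other results of \cite{T1}, neither of which was used above, follow from the same argument.

1. The presentations of \cite[Sec.\ 4]{T1} are consequences of Lemma \ref{extend}. Let $P$ be the $\Lambda_\mu$-module with generators $[x]$, $x\in Q$, and relations
\[
[x\triangleright y]=(\phi_L\sigma(y)+1)[x]-\phi_L\sigma(x)[y]\qquad(x,y\in Q).
\]
As $\sigma$ is a homomorphism, $p([x])=\sigma(x)$ defines a linear map $p:P\to M_A(L)$. The relations say that $x\mapsto[x]$ is a quandle homomorphism $Q\to U(\phi_Lp)$, so the lemma provides a linear map $F:M_A(L)\to P$ with $F\sigma(x)=[x]$. The maps $F$ and $p$ are mutually inverse on spanning sets, so $P\cong M_A(L)$. The additional relations for $\triangleright^{-1}$ listed in \cite{T1} hold in $P$ automatically, because $x\mapsto[x]$ preserves $\triangleright^{-1}$.

2. We worked with arbitrary fixed diagrams, and never assumed that the constructions are independent of them. A Reidemeister move induces an isomorphism of fundamental quandles that matches the orbits of corresponding components \cite{J,M}. Applied to this isomorphism, the argument of Sec.\ \ref{secproof} needs no re-indexing, and it shows that the link module sequence, $Q_A(L)$ and $U(L)$ are link invariants. So the module calculations for the three moves in \cite[Sec.\ 3]{T1} can be replaced by the invariance of $Q(L)$. Lee \cite{L} similarly derives the invariance of deformed Alexander modules from a universal property.

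\end{document}
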